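\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,amsfonts}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cX}{\mathcal{X}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{Near-Optimal Kriging Designs for Extreme Values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a greedy Kriging design predicts the maximum of a Gaussian process almost as efficiently as the Bayes optimal sequential procedure, for every mean and every covariance. Suppose that some procedure attains a given mean squared error from $n$ adaptively chosen linear measurements. Then the greedy design attains the same error, up to a factor arbitrarily close to one, from $n$ times a polylogarithmic number of function values. With a budget of the same form, it locates the maximum with expected regret within a logarithmic factor of the optimum. Expected improvement, upper confidence bounds and the knowledge gradient have no such guarantee, and can need exponentially more runs.
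\end{abstract}

\section{Introduction} \label{sec:intro}

A computer experiment is often run for the sake of its most extreme output, such as the largest stress in a structure or the best yield of a process. Each run is expensive, so the output is known at only a few inputs. Kriging fills in the other values by modeling the output as a Gaussian process; see Sacks et al.\ \cite{sacks}.

Kriging predictions are shrunk towards the prior mean, and the shrinkage is most harmful at the extremes. Conditional Bias-Penalized Kriging by Seo \cite{seo} and Single Nugget Kriging (SiNK) by Lee and Owen \cite{leeowen} counter it by modifying the predictor. Behind that work is a more basic question. How well can an extreme value be predicted from a given number of runs, and is there a tractable method that does about that well? We will see that changing the predictor of the maximum gains at most a logarithmic factor, so the question is mainly about where to run the experiment.

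The best sequential design is the solution of a dynamic program whose state is the entire data set, and it is out of computational reach. In practice one uses a one-step rule, such as expected improvement by Jones et al.\ \cite{jones}, the knowledge gradient by Frazier et al.\ \cite{kg}, or upper confidence bounds by Srinivas et al.\ \cite{srinivas}. Frazier \cite{frazier} lists a finite-sample explanation of the performance of such rules among the open problems of the subject. A difficulty, stressed by Wasilkowski \cite{wasilkowski}, is that the optimal error is itself hard to determine.

The existing guarantees are of other kinds. Bect et al.\ \cite{bect} prove consistency for general priors. Srinivas et al.\ \cite{srinivas} and Russo and Van Roy \cite{russo} give general upper bounds, which can be far above the optimal error for a particular prior. Bull \cite{bull} and Wang et al.\ \cite{wang} obtain worst case rates over Sobolev balls. Much faster rates are known for special priors, from de Freitas et al.\ \cite{defreitas} for smooth processes and Grill et al.\ \cite{grill} for Brownian motion. For independent responses, Asadpour and Nazerzadeh \cite{asadpour} show that a greedy rule collects a constant fraction of the optimal reward, but this does not make its error comparable to the optimal error. We know of no tractable rule that has been shown to compete with the optimal error under an arbitrary Gaussian prior.

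In this paper, we prove such a guarantee for the rule that greedily reduces the Kriging variance at the unknown maximizer. Let there be $N$ candidate inputs, with prior variances at most $\sigma^2$. If any procedure predicts the maximum with root mean squared error $\epsilon$ from $n$ observations, then this rule has nearly the same error after $O(n\Lambda^5)$ runs, where $\Lambda$ is about $\log(N\sigma/\epsilon)$. The constant does not depend on the mean or the covariance, and the competing procedure may observe arbitrary linear functionals. For H\"older continuous processes on a $d$-dimensional cube, $\Lambda$ is of order $d$ times a logarithm.

In section \ref{sec:kriging}, we review Kriging and define the competing procedures. In section \ref{sec:tools}, we relate the Kriging variance at the maximizer to the uncertainty in the maximum, and bound what any adaptive procedure can learn. In section \ref{sec:mwd}, we define the design and prove the main results, Theorems \ref{thm:mspe} and \ref{thm:regret}. In section \ref{sec:examples}, we show that three standard rules can be exponentially worse, and that a logarithmic factor in the number of runs is necessary.

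\section{Kriging} \label{sec:kriging}

Let $\cX$ be a set of $N$ inputs and let $Y=(Y(x))_{x\in\cX}$ be Gaussian, with known mean $\mu(\cdot)$ and known covariance $K(\cdot,\cdot)$. We assume only that $K(x,x)\le\sigma^2$ for all $x$. Runs are free of noise. Continuous inputs, noise and uncertain hyperparameters are treated in section \ref{subsec:extensions}. We write
\begin{equation*}
M=\max_{x\in\cX}Y(x)=Y(x^*),
\end{equation*}
where ties for $x^*$ are broken by a fixed ordering of $\cX$.

Suppose that the responses $\mathbf y$ have been observed. Let $\boldsymbol\mu$ and $\mathbf K$ be the prior mean vector and covariance matrix at the observed inputs, and let $\mathbf k(x)$ hold the prior covariances between those inputs and $x$. Then $Y$ is conditionally Gaussian with mean and covariance
\begin{align*}
m(x)&=\mu(x)+\mathbf k(x)^T\mathbf K^{-}(\mathbf y-\boldsymbol\mu),\quad\mbox{and}\\
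\gamma(x,x')&=K(x,x')-\mathbf k(x)^T\mathbf K^{-}\mathbf k(x'),
\end{align*}
where $\mathbf K^-$ is the pseudoinverse. We call $m$ the Kriging predictor and $s(x)^2=\gamma(x,x)$ the Kriging variance. These formulas remain valid when each input is chosen using the earlier responses.

Both the prior and every such conditional law can be represented as
\begin{equation}\label{eq:rep}
Y(x)=m(x)+\langle\phi_x,\xi\rangle,\qquad \xi\sim \mathcal N(0,I_r),\qquad |\phi_x|=s(x)\le\sigma,
\end{equation}
with vectors $\phi_x\in\RR^r$. Further runs at $u_1,\dots,u_j$ reduce $s(x)$ to $|(I-Q)\phi_x|$, where $Q$ is the orthogonal projection onto the span of $\phi_{u_1},\dots,\phi_{u_j}$. As a function of $\xi$, the maximum $M$ is convex and Lipschitz, and $\nabla M=\phi_{x^*}$ almost everywhere.

\begin{definition}\label{def:procedure}
An \emph{$n$-step procedure} observes $n\ge1$ linear combinations of the values $Y(x)$, one after another. The coefficients of each combination, and the final output, are measurable functions of the preceding observations and of an independent source of randomness.
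\end{definition}

Every sequential design with $n$ runs is an $n$-step procedure, including the Bayes optimal one. For a target accuracy $\epsilon>0$, we put
\begin{equation*}
\Lambda=\log N+\log(e+\sigma/\epsilon).
\end{equation*}
Then $\Lambda\ge1$ and
\begin{equation}\label{eq:lambda}
N\sigma^qe^{-2\Lambda}\le\epsilon^q\qquad\mbox{for } q\in\{1,2\}.
\end{equation}
The letters $C$ and $c$ denote positive absolute constants whose values may change from line to line.

\section{Kriging variance at the maximizer and adaptive measurements} \label{sec:tools}

In this section, we work with a single Gaussian law of the form \eqref{eq:rep}. Later we apply the results conditionally on the data. For $q\in\{1,2\}$, let
\begin{equation*}
\Phi=\EE[s(x^*)^q]=\sum_{x}p(x)s(x)^q,\qquad\mbox{where } p(x)=\PP(x^*=x).
\end{equation*}
We use $q=2$ for squared error, and $q=1$ for absolute error and expected regret.

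\subsection{Kriging variance at the maximizer}

The Gaussian Poincar\'e inequality $\Var F\le\EE|\nabla F|^2$ gives
\begin{equation}\label{eq:poincare}
\Var M\le\EE[s(x^*)^2].
\end{equation}
The next proposition reverses this up to a logarithm. Related anti-concentration bounds for Gaussian maxima are in Chernozhukov et al.\ \cite{cck} and Ding et al.\ \cite{dez}. The device of moving along outer normals comes from Nazarov \cite{nazarov}.

\begin{proposition}[Equivalence]\label{prop:equiv}
Let $\hat x$ maximize $m$. For every $a\in\RR$,
\begin{align}
\Phi&\le C\Lambda^{q/2}\,\EE|M-a|^q+C\epsilon^q,\quad\mbox{and}\label{eq:reverse}\\
\EE|M-m(\hat x)|^q+\EE[(M-Y(\hat x))^q]&\le C\Lambda^{q/2}\,\Phi+C\epsilon^q.\label{eq:forward}
\end{align}
\end{proposition}

\begin{proof}
Let $Z_x=\langle\phi_x,\xi\rangle/s(x)$, with $Z_x=0$ if $s(x)=0$, and let $z=\sqrt{8\Lambda}$. By a union bound and \eqref{eq:lambda},
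\begin{equation}\label{eq:tail}
\EE[s(x^*)^qZ_{x^*}^q;\,Z_{x^*}>z]\le CN\sigma^qe^{-z^2/4}\le C\epsilon^q.
\end{equation}
Put $\delta=1/z$. On the set $B=\{\xi: s(x^*)>0,\ Z_{x^*}\le z\}$, define
\begin{equation*}
S(\xi)=\xi+\delta\,\phi_{x^*}/s(x^*).
\end{equation*}
Fix $\xi\in B$ and $x^*=x^*(\xi)$. For every $\xi'$ we have $M(\xi')\ge M(\xi)+\langle\phi_{x^*},\xi'-\xi\rangle$. This has two consequences. First, $M(S(\xi))\ge M(\xi)+\delta s(x^*)$. Second, $\xi$ is the unique minimizer of $M$ on the closed ball of radius $\delta$ about $S(\xi)$, so $S$ is injective on $B$.

The map $S$ is a translation on each of finitely many pieces of $B$, and hence preserves Lebesgue measure. The ratio of the Gaussian densities at $\xi$ and $S(\xi)$ is $\exp(\delta Z_{x^*}+\delta^2/2)\le e^{3/2}$. Therefore
\begin{equation*}
\EE[\,|M(S(\xi))-a|^q;\,B]\le e^{3/2}\,\EE|M-a|^q.
\end{equation*}
Since $\delta s(x^*)\le|M(S(\xi))-a|+|M(\xi)-a|$ on $B$, we get $\EE[s(x^*)^q;B]\le Cz^q\,\EE|M-a|^q$. Together with \eqref{eq:tail} and $z\ge1$, this proves \eqref{eq:reverse}.

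For \eqref{eq:forward}, let $U=M-m(\hat x)$ and $W=Y(\hat x)-m(\hat x)$. We have $U\le M-m(x^*)=s(x^*)Z_{x^*}$, so $\EE[U_+^q]\le z^q\Phi+C\epsilon^q$ by \eqref{eq:tail}. Because $W$ is symmetric and $W\le U$, we also have $\EE[W_-^q]=\EE[W_+^q]\le\EE[U_+^q]$. Both $|U|$ and $M-Y(\hat x)=U-W$ are at most $U_++W_-$.
\end{proof}

\begin{corollary}\label{cor:plugin}
Fix any sequential design, and let $\hat x$ maximize the final Kriging predictor $m$. If some predictor $\hat M$ based on the same data has $\|M-\hat M\|_q\le\epsilon$, then
\begin{equation*}
\|M-m(\hat x)\|_q\le C\Lambda\epsilon\quad\mbox{and}\quad\|M-Y(\hat x)\|_q\le C\Lambda\epsilon .
\end{equation*}
\end{corollary}

\begin{proof}
Apply Proposition \ref{prop:equiv} conditionally on the data, with $a=\hat M$, and take expectations.
\end{proof}

Thus no predictor of $M$, whether it is built from SiNK or in any other way, improves on the largest Kriging prediction by more than a factor $C\Lambda$. A gain of that order is possible. With $N$ independent standard normal responses and no data, the largest Kriging prediction has error of order $\sqrt{\log N}$, while the predictor $\EE M$ has error of order $1/\sqrt{\log N}$.

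\subsection{Adaptive measurements}

Under \eqref{eq:rep}, an $n$-step procedure observes $\langle v_1,\xi\rangle,\dots,\langle v_n,\xi\rangle$ for adaptively chosen vectors $v_j$. Let $\cG$ be the $\sigma$-field generated by its observations and its randomization. Let $P$ be the orthogonal projection onto the span of the $v_j$. Then $P$ and $P\xi$ are $\cG$-measurable. By induction on $n$, the conditional law of $(I-P)\xi$ given $\cG$ is $\mathcal N(0,I-P)$. Define
\begin{equation*}
\Pi=\EE[P]\qquad\mbox{and}\qquad\cE_A(F)=\EE\langle\nabla F(\xi),A\nabla F(\xi)\rangle
\end{equation*}
for a deterministic positive semidefinite matrix $A$.

\begin{proposition}[Adaptivity]\label{prop:adapt}
For every $n$-step procedure and every Lipschitz function $F:\RR^r\to\RR$,
\begin{equation*}
\Var\big(\EE[F(\xi)\mid\cG]\big)\le4\sqrt{\cE_I(F)\,\cE_\Pi(F)}.
\end{equation*}
\end{proposition}

A good procedure steers its measurements towards the realized gradient of $F$. The proposition is useful because $\Pi$ is deterministic, so that no steering appears on the right hand side. The first half of the proof carries an argument of Schramm and Steif \cite{schrammsteif}, for algorithms that read independent bits, over to linear measurements of a Gaussian vector.

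\begin{proof}
Write $F=\sum_{j\ge0}F_j$ for the Hermite expansion, and fix $j\ge1$. The polynomial $F_j$ has leading part $\langle f,\xi^{\otimes j}\rangle$ for a symmetric tensor $f$. The standard isometry for Hermite polynomials gives
\begin{equation*}
\EE[F_j^2]=j!\,\|f\|^2\qquad\mbox{and}\qquad\cE_A(F_j)=j\cdot j!\,\langle f,(A\otimes I^{\otimes(j-1)})f\rangle .
\end{equation*}
Given $\cG$, the variable $F_j$ is a polynomial of degree at most $j$ in $(I-P)\xi$, which is a standard Gaussian vector on the range of $I-P$. Its part of degree $j$ has tensor $(I-P)^{\otimes j}f$, whatever the value of $P\xi$. Keeping only the top term of its Hermite expansion on that range, we obtain
\begin{equation*}
\Var(F_j\mid\cG)\ge j!\,\|(I-P)^{\otimes j}f\|^2 .
\end{equation*}
Let $P^{(i)}$ denote $P$ acting on the $i$'th tensor factor. These projections commute, so $I-(I-P)^{\otimes j}\preceq\sum_{i=1}^jP^{(i)}$. By the symmetry of $f$,
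\begin{align*}
\Var\big(\EE[F_j\mid\cG]\big)&=\EE[F_j^2]-\EE\Var(F_j\mid\cG)\\
&\le j\cdot j!\,\EE\langle f,P^{(1)}f\rangle=\cE_\Pi(F_j).
\end{align*}

The components of $\nabla F_j$ have Hermite degree $j-1$, so $\cE_\Pi(F)=\sum_j\cE_\Pi(F_j)$ and $\cE_I(F)=\sum_jj\,\EE[F_j^2]$. For an integer $J\ge0$, the triangle and Cauchy--Schwarz inequalities now give
\begin{align*}
\big\|\EE[F\mid\cG]-\EE F\big\|_2&\le\sum_{j=1}^J\sqrt{\cE_\Pi(F_j)}+\Big\|\sum_{j>J}F_j\Big\|_2\\
&\le\sqrt{J\,\cE_\Pi(F)}+\sqrt{\cE_I(F)/(J+1)}.
\end{align*}
With $J=\lfloor(\cE_I(F)/\cE_\Pi(F))^{1/2}\rfloor$, each term is at most $(\cE_I(F)\cE_\Pi(F))^{1/4}$. If $\cE_\Pi(F)=0$, we let $J\to\infty$ instead.
\end{proof}

\subsection{Lower bounds for predicting the maximum}

Let $w(x)=p(x)s(x)^{q-2}$, with $w(x)=0$ when $s(x)=0$, and define
\begin{equation}\label{eq:theta}
\Sigma=\sum_xw(x)\,\phi_x\phi_x^T\qquad\mbox{and}\qquad\Theta=\tr(\Pi\Sigma)=\EE\tr(P\Sigma).
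\end{equation}
Then $\tr\Sigma=\sum_xw(x)s(x)^2=\Phi$. The number $\Theta$ is the average amount by which the measurements of the procedure reduce this weighted sum of Kriging variances, when the weights are held fixed.

\begin{proposition}\label{prop:lower}
Let $\hat M$ be the output of an $n$-step procedure. If $q=2$, then
\begin{equation}\label{eq:lower2}
\Var M\le\EE[(M-\hat M)^2]+4\sqrt{\Phi\Theta}.
\end{equation}
If $q=1$, then for every $t\in(0,1]$,
\begin{equation}\label{eq:lower1}
\tfrac12\min_a\EE|M-a|\le\EE|M-\hat M|+Ct\,\Phi+Ct^{-1}\sqrt{\Lambda\,\Phi\Theta}.
\end{equation}
\end{proposition}

Inequality \eqref{eq:lower2} is Proposition \ref{prop:adapt} with $F=M$, because $\cE_I(M)=\Phi$, $\cE_\Pi(M)=\Theta$ and $\EE\Var(M\mid\cG)\le\EE[(M-\hat M)^2]$. We prove \eqref{eq:lower1} in appendix section \ref{appendix:absolute}.

\section{The maximizer weighted design} \label{sec:mwd}

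By Propositions \ref{prop:equiv} and \ref{prop:lower}, a procedure that learns much about $M$ must also make a noticeable reduction in a fixed weighted sum of Kriging variances. In this section, we reduce that sum directly.

\subsection{Definition of the design}

The design proceeds in rounds. Let $\cF_k$ be the information after $k$ rounds. We write $m_k$, $\gamma_k$, $s_k$, $p_k$, $w_k$ and $\Phi_k$ for the quantities above, computed under the conditional law of $Y$ given $\cF_k$.

\begin{definition}\label{def:mwd}
The \emph{maximizer weighted design} (MWD) with exponent $q\in\{1,2\}$ and batch size $b\ge1$ selects the $b$ inputs of round $k+1$ one at a time. Each input minimizes
\begin{equation*}
\sum_xw_k(x)\,\tilde s(x)^2,\qquad w_k(x)=\PP(x^*=x\mid\cF_k)\,s_k(x)^{q-2},
\end{equation*}
where $\tilde s^2$ is the Kriging variance after that input and the earlier inputs of the batch have been added. The $b$ runs are then made together.
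\end{definition}

For $q=2$ and $b=1$, the next input $u$ maximizes $\sum_xp_k(x)\gamma_k(x,u)^2/s_k(u)^2$. The design does not use $n$ or $\epsilon$.

The criterion is not new. It is the integrated mean squared error of Sacks et al.\ \cite{sacks}, with data-dependent weights as in Picheny et al.\ \cite{picheny}. Villemonteix et al.\ \cite{villemonteix} base a design on the conditional law of $x^*$. The predictive variance reduction search of Nguyen et al.\ \cite{nguyen} reduces the uncertainty at simulated maximizers, and is essentially a Monte Carlo version of the MWD. Our contribution is the comparison with the optimal procedure. For Boolean functions of independent bits, Blanc et al.\ \cite{blanc} make a comparison in the same spirit for a rule that reads the most influential bit.

\subsection{Independent case}

Suppose that the responses are independent. A run at $u$ then changes only the variance at $u$, so the MWD with $b=1$ picks the largest value of $p_k(u)s_k(u)^q$. It prefers an input that may well be the maximizer and whose response is still uncertain. When the responses are dependent, a run also gets credit for what it reveals about the other possible maximizers.

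\subsection{Properties}

Fix a competing $n$-step procedure, run on the same $Y$ with its own randomization. It is still an $n$-step procedure under the conditional law of $Y$ given $\cF_k$. Let $\Theta_k$ be the quantity \eqref{eq:theta} under that law, and let
\begin{equation*}
g(\kappa)=\min\Big(\frac\kappa2,\ \frac{b\kappa^2}{4n}\Big).
\end{equation*}

\begin{proposition}[Contraction]\label{prop:contract}
For the MWD, $\EE\Phi_k$ is nonincreasing in $k$. If $\EE\Theta_k\ge2\kappa\,\EE\Phi_k$ for some $\kappa\in(0,1]$, then
\begin{equation*}
\EE\Phi_{k+1}\le\big(1-g(\kappa)/2\big)\,\EE\Phi_k .
\end{equation*}
If this hypothesis holds for all $k<T$, where $T\ge4\Lambda/g(\kappa)$, then $\EE\Phi_T\le\epsilon^q$.
\end{proposition}

The proof is in appendix section \ref{appendix:contract}. It is the step at which general linear measurements are replaced by function values.

\subsection{Mean squared prediction error for the maximum}

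\begin{theorem}[Prediction]\label{thm:mspe}
Let $Y$ be any Gaussian vector as in section \ref{sec:kriging}, and let $\eta\in(0,1]$. Suppose that some $n$-step procedure has output $\hat M$ with $\EE[(M-\hat M)^2]\le\epsilon^2$. Then the MWD with $q=2$ and batch size $b$ satisfies
\begin{equation*}
\EE\big[(M-\EE[M\mid\cF_T])^2\big]\le(1+\eta)\,\epsilon^2
\qquad\mbox{for all}\quad T\ge\frac{C}{\eta^4}\Big(\Lambda^3+\frac{n\Lambda^5}{b}\Big).
\end{equation*}
\end{theorem}

\begin{proof}
Let $V_k=\EE\Var(M\mid\cF_k)$, which is nonincreasing in $k$. Suppose that $V_T>(1+\eta)\epsilon^2$, and let $k\le T$. Then $V_k>\epsilon^2$ and $V_k-\epsilon^2\ge\eta V_k/2$.

We apply \eqref{eq:reverse} given $\cF_k$, with $a=\EE[M\mid\cF_k]$, and take expectations. This gives
\begin{equation*}
\EE\Phi_k\le C\Lambda V_k+C\epsilon^2\le C\Lambda V_k.
\end{equation*}
We do the same with \eqref{eq:lower2}. By the Cauchy--Schwarz inequality,
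\begin{equation*}
\frac\eta2V_k\le V_k-\epsilon^2\le4\sqrt{\EE\Phi_k\,\EE\Theta_k}.
\end{equation*}
Hence $\EE\Theta_k\ge2\kappa\,\EE\Phi_k$ with $\kappa=c\eta^2/\Lambda^2$. The lower bound on $T$ implies $T\ge4\Lambda/g(\kappa)$ when $C$ is large enough. By \eqref{eq:poincare} and Proposition \ref{prop:contract}, $V_T\le\EE\Phi_T\le\epsilon^2$, which is a contradiction.
\end{proof}

For fixed $\eta$ and $b=1$, the MWD needs $O(n\Lambda^5)$ runs. A single sequence of runs has this property for all attainable pairs $(n,\epsilon)$. With $b=\lceil n\Lambda^2\rceil$, the number of runs is of the same order and there are only $O(\Lambda^3)$ rounds. Thus, up to polylogarithmic factors, arbitrary linear measurements are no more powerful than function values, and full adaptivity is no more powerful than a polylogarithmic number of batches.

\subsection{Expected regret}

In optimization we must name an input, and the usual loss is the regret $M-Y(\hat x)$. In the setting of Theorem \ref{thm:mspe}, Corollary \ref{cor:plugin} bounds the root mean squared regret by $C\Lambda\epsilon$. A small expected regret need not imply a comparably small mean squared regret, so to compete with the optimal expected regret we use $q=1$.

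\begin{theorem}[Optimization]\label{thm:regret}
Let $Y$ be any Gaussian vector as in section \ref{sec:kriging}. Suppose that some $n$-step procedure outputs either an input $\tilde x$ with $\EE[M-Y(\tilde x)]\le\epsilon$ or a number $\hat M$ with $\EE|M-\hat M|\le\epsilon$. Run the MWD with $q=1$ and batch size $b$, and let $\hat x_T$ maximize the Kriging predictor $m_T$. Then
\begin{equation*}
\EE[M-Y(\hat x_T)]\le C\Lambda\epsilon
\qquad\mbox{for all}\quad T\ge C\Big(\Lambda^4+\frac{n\Lambda^7}{b}\Big).
\end{equation*}
\end{theorem}

\begin{proof}
In the first case, one more measurement yields $\hat M=Y(\tilde x)$. Since $n+1\le2n$, it suffices to treat the second case. We combine \eqref{eq:reverse} and \eqref{eq:lower1} given $\cF_k$, and take expectations:
\begin{equation*}
\EE\Phi_k\le C\sqrt\Lambda\,\Big(\epsilon+t\,\EE\Phi_k+t^{-1}\sqrt{\Lambda\,\EE\Phi_k\,\EE\Theta_k}\Big).
\end{equation*}
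With $t=c/\sqrt\Lambda$ for a small $c$, the middle term can be absorbed into the left hand side. So there is an absolute constant $C_1\ge1$ such that
\begin{equation*}
\EE\Phi_k\le C_1\sqrt\Lambda\,\epsilon+C_1\Lambda^{3/2}\sqrt{\EE\Phi_k\,\EE\Theta_k}.
\end{equation*}
Suppose that $\EE\Phi_T>2C_1\sqrt\Lambda\,\epsilon$. The same then holds for every $k\le T$, and so $\EE\Theta_k\ge2\kappa\,\EE\Phi_k$ with $\kappa=1/(8C_1^2\Lambda^3)$. Proposition \ref{prop:contract} gives $\EE\Phi_T\le\epsilon$, a contradiction. Therefore $\EE\Phi_T\le2C_1\sqrt\Lambda\,\epsilon$, and the result follows from \eqref{eq:forward} applied given $\cF_T$.
\end{proof}

\begin{remark}
The probabilities $p_k$ may be estimated by simulation. For $b=1$, both theorems remain true when $p_k$ is replaced by the empirical distribution of the maximizers of a number of conditional simulations that is polynomial in $N$, $\sigma/\epsilon$ and $1/\eta$. The design then takes polynomially many arithmetic operations. This is verified in appendix section \ref{appendix:contract}.
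\end{remark}

\subsection{Continuous inputs, noise and hyperparameters} \label{subsec:extensions}

The number of inputs enters the bounds only through its logarithm, so a fine grid costs few additional runs.

\begin{corollary}[Continuous inputs]\label{cor:cube}
Let $Y$ be a continuous Gaussian process on $[0,1]^d$ with constant mean and variance at most $\sigma^2$, and let $M$ be its maximum. Suppose that for some $\alpha,\theta\in(0,1]$,
\begin{equation*}
\EE[(Y(x)-Y(x'))^2]\le\sigma^2(\|x-x'\|_\infty/\theta)^{2\alpha}\quad\mbox{for all } x,x'.
\end{equation*}
Let $n$-step procedures observe any continuous linear functionals of the path. For $\eta\in(0,1]$, put $L=d\log(e+d\sigma/(\theta\eta\epsilon))$. Then there are a constant $C_\alpha$ and a regular grid on which the MWD with $b=1$ has the following properties.
\begin{enumerate}
\item If some $n$-step procedure has $\|M-\hat M\|_2\le\epsilon$, then the MWD with $q=2$ predicts $M$ with root mean squared error at most $(1+4\eta)\epsilon$ after $C_\alpha\eta^{-4}nL^5$ runs.
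\item If some $n$-step procedure has expected regret at most $\epsilon$, then the MWD with $q=1$ has expected regret at most $C_\alpha L\epsilon$ after $C_\alpha nL^7$ runs.
\end{enumerate}
\end{corollary}

The hypothesis holds for the tensor product Mat\'ern covariances used by Lee and Owen \cite{leeowen}, and for isotropic Mat\'ern, power exponential and Gaussian covariances. The factor by which the number of runs grows is polynomial in the dimension and polylogarithmic in the smallest length scale. Whenever the optimal error or regret decays like a power of $n$, the MWD on a suitable grid attains the same power up to logarithms.

\begin{proposition}[Nugget effect]\label{prop:noise}
Let $\cX$ be finite, and suppose that each run returns $Y(x)$ plus independent $\mathcal N(0,\tau^2)$ noise, with $\tau>0$. Suppose that some sequential design with $n$ noisy runs predicts $M$ with mean squared error at most $\epsilon^2$, and let $\eta\in(0,1]$. Then the MWD with $q=2$ and $b=1$ has mean squared error at most $(1+\eta)\epsilon^2$ after $C\eta^{-2}(1+\sigma^2/\tau^2)\,n\Lambda^3$ runs. If instead each round uses the batch of $n$ runs that exactly minimizes the criterion, then $C\eta^{-2}\Lambda^3$ rounds suffice, whatever the value of $\tau$.
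\end{proposition}

Corollary \ref{cor:cube} and Proposition \ref{prop:noise} are proved in appendix section \ref{appendix:extensions}.

Extra runs between rounds can only decrease $\EE\Phi_k=\EE[s_k(x^*)^q]$, so the proofs allow the MWD to be interleaved with any other rule. This gives some protection against wrong hyperparameters. Given $H$ candidate models, we can cycle through their designs on the pooled data, make a last run at the Kriging maximizer of each, and report the best of those $H$ inputs. If one of the models is correct, then Theorem \ref{thm:regret} holds with $H$ times as many runs, against a competitor who knows which one it is.

\section{Examples} \label{sec:examples}

\subsection{Comparison with standard rules}

Expected improvement chooses the input that maximizes $\EE[(Y(u)-y_{\max})_+\mid\cF_k]$, where $y_{\max}$ is the best response so far. We start it at an input of largest prior variance. An upper confidence bound rule maximizes $m_k(u)+\beta_ks_k(u)$, for any sequence $\beta_k>0$. The knowledge gradient maximizes the expected increase in $\max_xm_k(x)$.

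\begin{proposition}\label{prop:standard}
For every large $d$, there is a Gaussian prior with mean zero on at most $2^{d+1}$ inputs for which the following hold. Some design with $d$ runs has expected regret at most $e^{-cd}$. The MWD with $q=b=1$ has expected regret at most $Cde^{-cd}$ after $Cd^8$ runs. Each of the three rules above has expected regret at least $\sqrt d/3$ after $\lfloor e^{d/100}\rfloor$ runs, whichever input it reports.
\end{proposition}

\begin{proof}
The inputs are the vertices $v\in\{-1,1\}^d$ and $D=\lfloor e^{d/100}\rfloor$ further points, which we call decoys. Let $Y(v)=\langle v,\xi\rangle/\sqrt d$, and let the $j$'th decoy have response $3\zeta_j$, where all $\xi_i$ and $\zeta_j$ are independent standard normal variables. We have
\begin{equation*}
\EE\max_vY(v)=\sqrt{2d/\pi}>0.79\sqrt d
\end{equation*}
and, for large $d$,
\begin{equation*}
\EE\max(0,3\zeta_1,\dots,3\zeta_D)\le3\sqrt{2\log(D+1)}<0.43\sqrt d .
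\end{equation*}
Runs at $d$ linearly independent vertices determine $\xi$, and hence the best vertex. Its regret is the positive part of $3\max_j\zeta_j-\max_vY(v)$. This function is $\sqrt{10}$-Lipschitz with mean below $-0.36\sqrt d$, so the expected regret is at most $e^{-cd}$ by Gaussian concentration. Theorem \ref{thm:regret} now applies with $n=d$ and $\Lambda\le Cd$.

Suppose that only decoys have been run, and that some decoy has not. That decoy has conditional law $\mathcal N(0,9)$ and each vertex has conditional law $\mathcal N(0,1)$. So expected improvement and the upper confidence bound are strictly larger at the decoy than at any vertex. Let $a=\max_xm_k(x)\ge0$, and let $Z$ be standard normal. The knowledge gradient at a vertex is $\EE(|Z|-a)_+=2\,\EE(Z-a)_+$, which is less than its value $\EE(3Z-a)_+$ at the decoy.

By induction, none of the three rules visits a vertex in its first $D$ runs. The reported input therefore has expected response below $0.43\sqrt d$, while $\EE M>0.79\sqrt d$.
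\end{proof}

In this example no single vertex looks promising, although the maximizer is very likely to be one of them. The weights $p_k$ detect this.

\subsection{A logarithmic factor is necessary}

\begin{proposition}\label{prop:necessary}
Let $Y(i)=\xi_0+\xi_i$ for $i=1,\dots,N$, where the $\xi_i$ are independent standard normal variables and $N$ is large. Some $1$-step procedure predicts $M$ with root mean squared error at most $\epsilon=C/\sqrt{\log N}$. Every sequential design whose root mean squared error is at most $2\epsilon$ uses at least $c\Lambda$ runs.
\end{proposition}

\begin{proof}
Observe the average of the $Y(i)$ and add $\EE\max_{i\ge1}\xi_i$. The error is at most $(\Var\max_{i\ge1}\xi_i)^{1/2}+N^{-1/2}$, and this variance is at most $C/\log N$; see Chatterjee \cite{chatterjee}.

Now consider $T\le N/2$ runs, which we may take to be at distinct inputs. By exchangeability, we may assume that these inputs are $1,\dots,T$. Given the data $\cF$, we have $\xi_0=\EE[\xi_0\mid\cF]+Z/\sqrt{T+1}$, where $Z$ is standard normal and independent of $\xi_{T+1},\dots,\xi_N$. Gaussian integration by parts gives
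\begin{equation*}
\Var(M\mid\cF)\ge\Cov(M,Z\mid\cF)^2=\frac{\PP(x^*>T\mid\cF)^2}{T+1}.
\end{equation*}
Since $\PP(x^*>T)\ge1/2$, the mean squared error is at least $1/(4T+4)$. So we need $T>N/2$ or $T+1\ge1/(16\epsilon^2)$. In both cases $T\ge c\log N\ge c\Lambda$.
\end{proof}

\section{Discussion}

We have shown that for every Gaussian prior, greedy reduction of the Kriging variance at the maximizer can replace the optimal dynamic program at a polylogarithmic cost. The proof never computes the optimal error. It shows that as long as some adaptive procedure does better, the greedy design makes geometric progress.

Several questions remain. For competitors that use linear measurements, the best power of $\Lambda$ in Theorem \ref{thm:mspe} lies between one and five. We do not know whether a tractable rule can avoid the factor $\Lambda$ in the regret in Theorem \ref{thm:regret}. These factors matter most when the optimal number of runs is itself polylogarithmic, as for Brownian motion \cite{grill}, where a special analysis gives sharper rates. On a cube, our bounds control the number of runs, while the computation on the grid is exponential in $d$. Finally, our treatment of unknown hyperparameters covers only a finite list of models, and it would be valuable to extend it to hyperparameters that are estimated as the runs proceed.

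\begin{thebibliography}{99}

\bibitem{asadpour} A.~Asadpour and H.~Nazerzadeh. Maximizing stochastic monotone submodular functions. \emph{Management Science}, 62, 2016.

\bibitem{bect} J.~Bect, F.~Bachoc, and D.~Ginsbourger. A supermartingale approach to Gaussian process based sequential design of experiments. \emph{Bernoulli}, 25, 2019.

\bibitem{blanc} G.~Blanc, J.~Lange, and L.-Y. Tan. Query strategies for priced information, revisited. In \emph{Symposium on Discrete Algorithms}, 2021.

\bibitem{blm} S.~Boucheron, G.~Lugosi, and P.~Massart. \emph{Concentration Inequalities}. Oxford University Press, 2013.

\bibitem{bull} A.~D. Bull. Convergence rates of efficient global optimization algorithms. \emph{Journal of Machine Learning Research}, 12, 2011.

\bibitem{chatterjee} S.~Chatterjee. \emph{Superconcentration and Related Topics}. Springer, 2014.

\bibitem{rpc} Y.~Chen, E.~N. Epperly, J.~A. Tropp, and R.~J. Webber. Randomly pivoted Cholesky: practical approximation of a kernel matrix with few entry evaluations. \emph{Communications on Pure and Applied Mathematics}, 78, 2025.

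\bibitem{cck} V.~Chernozhukov, D.~Chetverikov, and K.~Kato. Comparison and anti-concentration bounds for maxima of Gaussian random vectors. \emph{Probability Theory and Related Fields}, 162, 2015.

\bibitem{defreitas} N.~de~Freitas, A.~Smola, and M.~Zoghi. Exponential regret bounds for Gaussian process bandits with deterministic observations. In \emph{International Conference on Machine Learning}, 2012.

\bibitem{dez} J.~Ding, R.~Eldan, and A.~Zhai. On multiple peaks and moderate deviations for the supremum of Gaussian field. \emph{Annals of Probability}, 43, 2015.

\bibitem{frazier} P.~I. Frazier. A tutorial on Bayesian optimization. arXiv:1807.02811, 2018.

\bibitem{kg} P.~Frazier, W.~Powell, and S.~Dayanik. The knowledge-gradient policy for correlated normal beliefs. \emph{INFORMS Journal on Computing}, 21, 2009.

\bibitem{grill} J.-B. Grill, M.~Valko, and R.~Munos. Optimistic optimization of a Brownian. In \emph{Advances in Neural Information Processing Systems}, 2018.

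\bibitem{jones} D.~R. Jones, M.~Schonlau, and W.~J. Welch. Efficient global optimization of expensive black-box functions. \emph{Journal of Global Optimization}, 13, 1998.

\bibitem{kos} A.~R. Klivans, R.~O'Donnell, and R.~A. Servedio. Learning geometric concepts via Gaussian surface area. In \emph{Foundations of Computer Science}, 2008.

\bibitem{leeowen} M.~R. Lee and A.~B. Owen. Single Nugget Kriging. arXiv:1507.05128, 2015.

\bibitem{nazarov} F.~Nazarov. On the maximal perimeter of a convex set in $\RR^n$ with respect to a Gaussian measure. In \emph{Geometric Aspects of Functional Analysis}, Lecture Notes in Mathematics 1807. Springer, 2003.

\bibitem{nguyen} V.~Nguyen, S.~Gupta, S.~Rana, C.~Li, and S.~Venkatesh. Predictive variance reduction search. In \emph{NIPS Workshop on Bayesian Optimization}, 2017.

\bibitem{picheny} V.~Picheny, D.~Ginsbourger, O.~Roustant, R.~T. Haftka, and N.-H. Kim. Adaptive designs of experiments for accurate approximation of a target region. \emph{Journal of Mechanical Design}, 132, 2010.

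\bibitem{russo} D.~Russo and B.~Van~Roy. Learning to optimize via posterior sampling. \emph{Mathematics of Operations Research}, 39, 2014.

\bibitem{sacks} J.~Sacks, W.~J. Welch, T.~J. Mitchell, and H.~P. Wynn. Design and analysis of computer experiments. \emph{Statistical Science}, 4, 1989.

\bibitem{schrammsteif} O.~Schramm and J.~E. Steif. Quantitative noise sensitivity and exceptional times for percolation. \emph{Annals of Mathematics}, 171, 2010.

\bibitem{seo} D.-J. Seo. Conditional bias-penalized kriging (CBPK). \emph{Stochastic Environmental Research and Risk Assessment}, 27, 2013.

\bibitem{srinivas} N.~Srinivas, A.~Krause, S.~Kakade, and M.~Seeger. Gaussian process optimization in the bandit setting: no regret and experimental design. In \emph{International Conference on Machine Learning}, 2010.

\bibitem{villemonteix} J.~Villemonteix, E.~Vazquez, and E.~Walter. An informational approach to the global optimization of expensive-to-evaluate functions. \emph{Journal of Global Optimization}, 44, 2009.

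\bibitem{wang} H.~Wang, Y.~Zheng, S.~Wang, and S.~H. Ng. Convergence rates of Gaussian process Thompson sampling for efficient global optimization. arXiv:2610.19925, 2026.

\bibitem{wasilkowski} G.~W. Wasilkowski. On average complexity of global optimization problems. \emph{Mathematical Programming}, 57, 1992.

\end{thebibliography}

\section*{Appendix}
\appendix

\section{Proof of Proposition \ref{prop:lower} for absolute error} \label{appendix:absolute}

We use a theorem of Nazarov, presented in \cite{kos}: in any dimension, an intersection of at most $N$ half-spaces has Gaussian surface area at most $\sqrt{2\log N}+2$.

For $a\in\RR$ and $\rho>0$, let $h_a(u)=\min(1,(u-a)_+/\rho)$. Then
\begin{equation}\label{eq:ramp}
\int h_a'(u)\,da=1\qquad\mbox{and}\qquad\int|h_a(u)-h_a(u')|\,da=|u-u'|.
\end{equation}
Fix $a$ and put $F=h_a(M)$. This is a Lipschitz function of $\xi$ with values in $[0,1]$, and $\nabla F=h_a'(M)\phi_{x^*}$ almost everywhere. For a function $G$ on $\RR^r$, define
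\begin{equation*}
G^t(\xi)=\EE_\zeta\,G(\xi\cos t+\zeta\sin t),
\end{equation*}
where $\zeta$ is an independent copy of $\xi$. Note that $\EE G^t=\EE G$.

We first compare $F$ with $F^t$. For each angle $\omega$, the vector $\xi\cos\omega+\zeta\sin\omega$ and its derivative in $\omega$ are independent standard Gaussian vectors. Integrating over $\omega\in[0,t]$ and using $0\le F\le1$, we obtain
\begin{equation}\label{eq:smooth}
\EE[(F-F^t)^2]\le\EE|F-F^t|\le t\,\EE|\nabla F|.
\end{equation}

Next we bound the gradient of $F^t$. For fixed $\xi$ and $u\in(0,1)$, the set of $\zeta$ with $F(\xi\cos t+\zeta\sin t)\le u$ is empty or an intersection of at most $N$ half-spaces. The coarea formula in the variable $\zeta$ and Nazarov's theorem give
\begin{equation*}
\sin t\cdot|\nabla F|^t(\xi)\le\sqrt{2\log N}+2,
\end{equation*}
where the superscript denotes the smoothing above. So $|\nabla F|^t\le C\sqrt\Lambda/t$ everywhere. Since $\nabla F^t=\cos t\cdot(\nabla F)^t$, the Cauchy--Schwarz inequality gives, for $A$ positive semidefinite and with $0/0=0$,
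\begin{equation*}
\langle\nabla F^t,A\nabla F^t\rangle\le|\nabla F|^t\cdot\Big(\frac{\langle\nabla F,A\nabla F\rangle}{|\nabla F|}\Big)^t.
\end{equation*}
Taking expectations with $A=I$ and $A=\Pi$, we get
\begin{equation}\label{eq:energy}
\cE_I(F^t)\le Ct^{-1}\sqrt\Lambda\,\Phi^{(a)}\qquad\mbox{and}\qquad\cE_\Pi(F^t)\le Ct^{-1}\sqrt\Lambda\,\Theta^{(a)},
\end{equation}
where
\begin{equation*}
\Phi^{(a)}=\EE[h_a'(M)\,s(x^*)]=\EE|\nabla F|\quad\mbox{and}\quad
\Theta^{(a)}=\EE\Big[h_a'(M)\,\frac{\langle\phi_{x^*},\Pi\phi_{x^*}\rangle}{s(x^*)}\Big].
\end{equation*}
By \eqref{eq:ramp}, $\int\Phi^{(a)}\,da=\Phi$ and $\int\Theta^{(a)}\,da=\Theta$.

Because $h_a(\hat M)$ is $\cG$-measurable and lies in $[0,1]$, we have $\EE\Var(F\mid\cG)\le\EE|h_a(M)-h_a(\hat M)|$. We apply Proposition \ref{prop:adapt} to $F^t$ and use \eqref{eq:smooth} and \eqref{eq:energy}:
\begin{align*}
\Var F&\le\EE\Var(F\mid\cG)+2\,\EE[(F-F^t)^2]+2\Var\big(\EE[F^t\mid\cG]\big)\\
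&\le\EE|h_a(M)-h_a(\hat M)|+2t\,\Phi^{(a)}+Ct^{-1}\sqrt{\Lambda\,\Phi^{(a)}\Theta^{(a)}}.
\end{align*}
Integrating over $a$, with \eqref{eq:ramp} and the Cauchy--Schwarz inequality, shows that $\int\Var h_a(M)\,da$ is at most the right hand side of \eqref{eq:lower1}. That bound does not depend on $\rho$. By Fatou's lemma, the lower limit of the integral as $\rho\to0$ is at least
\begin{equation*}
\int\PP(M>a)\,\PP(M\le a)\,da=\tfrac12\EE|M-M'|\ge\tfrac12\min_a\EE|M-a|,
\end{equation*}
where $M'$ is an independent copy of $M$. \qed

\section{Proof of Proposition \ref{prop:contract} and the remark on simulation} \label{appendix:contract}

We have $\EE\Phi_k=\EE[s_k(x^*)^q]$, and $s_k$ decreases pointwise. This gives the monotonicity.

Now condition on $\cF_k$, use the representation \eqref{eq:rep} of the conditional law, and drop the index $k$. Let $Q_j$ be the projection onto the span of the vectors $\phi_u$ for the first $j$ inputs $u$ of the batch. Those inputs reduce the criterion by $G_j=\tr(Q_j\Sigma)$. Put
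\begin{equation*}
\psi_x=(I-Q_j)\phi_x\qquad\mbox{and}\qquad\Sigma_j=\sum_xw(x)\psi_x\psi_x^T=(I-Q_j)\Sigma(I-Q_j).
\end{equation*}

Suppose that $G_j<\Theta/2$. By \eqref{eq:theta}, there is a projection $P_0$ of rank at most $n$ with $\tr(P_0\Sigma)\ge\Theta$. Let $P_1$ be the projection onto the range of $(I-Q_j)P_0$. It has rank at most $n$, its range is orthogonal to that of $Q_j$, and $P_0\preceq Q_j+P_1$. Hence
\begin{equation*}
\Theta\le G_j+\tr(P_1\Sigma)=G_j+\tr(P_1\Sigma_j)\le G_j+\sqrt{n\tr(\Sigma_j^2)},
\end{equation*}
so that $\tr(\Sigma_j^2)\ge\Theta^2/(4n)$.

Adding an input $u$ with $\psi_u\ne0$ reduces the criterion by $\langle\psi_u,\Sigma_j\psi_u\rangle/|\psi_u|^2$. As in the analysis of randomly pivoted Cholesky by Chen et al.\ \cite{rpc}, we average this over $u$ with probabilities $w(u)|\psi_u|^2/\tr\Sigma_j$. The greedy choice does at least as well as the average, so
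\begin{equation*}
G_{j+1}-G_j\ge\frac{\tr(\Sigma_j^2)}{\tr\Sigma_j}\ge\frac{\Theta^2}{4n\Phi}.
\end{equation*}
It follows that, when $\Phi>0$,
\begin{equation*}
G_b\ge\min\Big(\frac\Theta2,\ \frac{b\,\Theta^2}{4n\Phi}\Big)=\Phi\,g(\Theta/\Phi).
\end{equation*}
Since $g(y)/y$ is nondecreasing, $g(y)\ge(y-\kappa)g(\kappa)/\kappa$ for all $y\ge0$. Thus $G_b\ge(\Theta-\kappa\Phi)g(\kappa)/\kappa$. This is also true when $\Phi=0$, because then $\Theta=0$. Taking expectations and using the hypothesis, we get
\begin{equation}\label{eq:gain}
\EE G_b\ge g(\kappa)\,\EE\Phi_k.
\end{equation}

For $0\le s'\le s$ with $s>0$, we have $(s')^q\le s^q-\frac q2s^{q-2}(s^2-(s')^2)$. The function $s_{k+1}$ is determined by $\cF_k$, so
\begin{equation}\label{eq:update}
\EE[\Phi_{k+1}\mid\cF_k]=\sum_xp_k(x)s_{k+1}(x)^q\le\Phi_k-\tfrac12G_b.
\end{equation}
Together with \eqref{eq:gain}, this proves the contraction. If it holds for all $k<T$, then $\EE\Phi_T\le\sigma^qe^{-Tg(\kappa)/2}\le\sigma^qe^{-2\Lambda}\le\epsilon^q$. \qed

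\medskip
For the remark, let $b=1$ and let $\hat p$ be the empirical distribution of the maximizers of $J$ conditional simulations. The simulations are independent of $Y$ given $\cF_k$, so \eqref{eq:update} holds conditionally on them. Replacing $p_k$ by $\hat p$ changes the reduction attributed to any input by at most $\sigma^q\|\hat p-p_k\|_1$, and $\EE\|\hat p-p_k\|_1\le\sqrt{N/J}$. So the left hand side of \eqref{eq:gain} decreases by at most $2\sigma^q\sqrt{N/J}$.

The proofs of the two theorems use \eqref{eq:gain} only when $\EE\Phi_k\ge\epsilon^q$. If $J\ge16N(\sigma/\epsilon)^{2q}/g(\kappa)^2$, then at most half of the bound in \eqref{eq:gain} is lost, and doubling $T$ compensates. We may assume $n\le N$, so this bound on $J$ is polynomial in $N$, $\sigma/\epsilon$ and $1/\eta$.

\section{Proofs of Corollary \ref{cor:cube} and Proposition \ref{prop:noise}} \label{appendix:extensions}

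\begin{proof}[Proof of Corollary \ref{cor:cube}]
Let $\cX$ be the regular grid with spacing $h$, where $1/h$ is an integer, and let $M_h$ be the maximum of $Y$ on $\cX$. Dudley's entropy bound and Gaussian concentration \cite{blm} give
\begin{equation*}
\|M-M_h\|_2\le\Big\|\sup_{\|x-x'\|_\infty\le h}|Y(x)-Y(x')|\Big\|_2\le C_\alpha\sigma(h/\theta)^\alpha\sqrt{d\log(2/h)}.
\end{equation*}
We can make this at most $\eta\epsilon$ with $d\log(2/h)\le C_\alpha L$. Since $N\le(2/h)^d$, we then have $\Lambda\le C_\alpha L$.

The residual process $Y-\EE[Y\mid Y(x),\,x\in\cX]$ is independent of the grid values. Given this residual, a continuous linear functional of $Y$ is a known constant plus a linear combination of the grid values. We may therefore regard the competitor as an $n$-step procedure on $\cX$ whose randomization includes the residual.

In the first case, the competitor predicts $M_h$ with root mean squared error at most $(1+\eta)\epsilon$. By Theorem \ref{thm:mspe},
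\begin{equation*}
\|M-\EE[M_h\mid\cF_T]\|_2\le(1+\eta)^{3/2}\epsilon+\eta\epsilon\le(1+4\eta)\epsilon.
\end{equation*}
In the second case, one more measurement at the reported input predicts $M_h$ with mean absolute error at most $2\epsilon$. We apply Theorem \ref{thm:regret} and add $\EE[M-M_h]\le\epsilon$ to the regret.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:noise}]
The conditional law of $Y$ given $\cF_k$ is still of the form \eqref{eq:rep}. Append the $n$ standardized noise variables of the competitor to $\xi$, and pad each $\phi_x$ with zeros. Each noisy run of the competitor is then a linear measurement of the longer vector, so \eqref{eq:lower2} holds.

Let $A$ be the matrix whose columns are $\phi_{u_1},\dots,\phi_{u_n}$ for the inputs that the competitor uses. Then
\begin{equation*}
\tr(P\Sigma)=\tr\big(A(A^TA+\tau^2I)^{-1}A^T\Sigma\big)\le\tau^{-2}\sum_{j=1}^n\langle\phi_{u_j},\Sigma\phi_{u_j}\rangle .
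\end{equation*}
The middle expression is the reduction of the criterion by noisy runs at $u_1,\dots,u_n$. So the best batch of $n$ runs reduces it by at least $\Theta_k$. A single noisy run at $u$ reduces it by $\langle\phi_u,\Sigma\phi_u\rangle/(s_k(u)^2+\tau^2)$. So the best single run reduces it by at least $\Theta_k/(n(1+\sigma^2/\tau^2))$.

As in the proof of Theorem \ref{thm:mspe}, $\EE\Theta_k\ge c\eta^2\Lambda^{-2}\,\EE\Phi_k$ as long as $V_k>(1+\eta)\epsilon^2$. By \eqref{eq:update}, each such round multiplies $\EE\Phi_k$ by at most $1-c\eta^2\Lambda^{-2}$ for optimal batches, and by at most $1-c\eta^2\Lambda^{-2}/(n(1+\sigma^2/\tau^2))$ for single runs. If this continued for the stated number of rounds, we would have $V_T\le\EE\Phi_T\le\sigma^2e^{-2\Lambda}\le\epsilon^2$. In either case $V_T\le(1+\eta)\epsilon^2$.
\end{proof}

\end{document}
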